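\documentclass[reqno,oneside,10pt]{amsart}

\usepackage{amssymb,mathptmx,enumitem,geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\setlist[enumerate]{leftmargin=*,label=\textup{(\roman*)}}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tl}[1]{\mathsf{TL}_{#1}}
\newcommand{\dtl}[1]{\mathsf{dTL}_{#1}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\Res}[1]{#1{\downarrow}}
\newcommand{\Ind}[1]{#1{\uparrow}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\lla}{\longleftarrow}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\Hom}{Hom}
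\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ch}{ch}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[A short classification of TL indecomposables]{A short classification of the indecomposable modules \\ over the Temperley-Lieb algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bellet\^ete, Ridout and Saint-Aubin showed that every finite-dimensional indecomposable module over the Temperley-Lieb algebra $\tl{n}$, or its dilute version $\dtl{n}$, is either projective or a zigzag module. A short proof is given, valid for all values of the parameter, including $\beta=0$. Comparing the head and socle of a single restricted module removes the projectives from the problem, and what is left is solved by choosing complements of subspaces. No extension groups, quiver relations or general classification theorems are needed. As an application, the restriction and induction of the zigzag modules are derived.
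\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{sec:intro}

The goal of this paper is a simple proof of the classification, due to Bellet\^ete, Ridout and Saint-Aubin \cite{BRS}, of the indecomposable modules over the Temperley-Lieb algebras $\tl{n}(\beta)$ and the dilute algebras $\dtl{n}(\beta)$. The answer is easy to describe. The irreducible modules of a block are arranged along a line. A non-projective indecomposable has as composition factors an interval of this line, each factor occurring once, and these lie alternately in its head and its socle.

The irreducible and projective $\tl{n}$-modules go back to Martin \cite{Martin} and to Goodman and Wenzl \cite{GW}. Westbury \cite{Westbury} and Graham and Lehrer \cite{GL} organised the theory around the standard modules, and full accounts are found in \cite{RSA} for $\tl{n}$ and \cite{BSA} for $\dtl{n}$. Starting from these two accounts, \cite{BRS} reaches the classification in two ways. One computes tables of Hom- and Ext-groups, builds the zigzag modules recursively, finds their projective and injective presentations and identifies eight families of extensions. The other assembles the Auslander-Reiten quiver.

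Specialists know a third way. One first presents each block by a quiver with relations, obtaining a zigzag algebra or a quotient of one; see \cite{Westbury,PW} and, for $\beta=0$, the recent work of Li and Suzuki \cite{LS}. One then quotes the classification of modules over special biserial algebras \cite{WW,BR}. Alternatively, one splits off the projective injectives \cite{DK}, passes to the separated quiver of the resulting algebra with radical square zero \cite[Sec.~X.2]{ARS} and quotes Gabriel's theorem \cite{Gabriel}.

Our proof owes its outline to this last argument, but it needs neither the presentation of the blocks nor a quoted classification. Two observations replace them. The first is that a self-dual module filtered by two neighbouring standard modules has an irreducible head, and so is projective (Lemma~\ref{lem:recognise}). Restricting a critical standard module several times produces such a module. This is the analogue of translation off a wall in Lie theory. Restriction is also the source of self-duality in \cite{BRS}, but there it is applied one step at a time, so that the restrictions of the projectives must be computed beforehand.

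The second observation is that, in a chain of linear maps, any subspace of the last space extends to a direct summand of the chain (Lemma~\ref{lem:extend}). Gabriel's theorem in type $A$ follows in a few lines. The closest arguments known to us are those of Carlsson and de Silva \cite{CdS}, who carry a filtration along the chain, and Ringel \cite{Ringel}, who uses injectivity and surjectivity of the maps to reduce to three orientations of $A_3$. We use the same left-to-right sweep as the former and the same monotonicity as the latter, but need no filtrations, bases or reduction to $A_3$.

Section~\ref{sec:projectives} states the facts that we take from \cite{RSA,BSA}, all of which are also taken as given in \cite{BRS}, and reduces the problem to modules annihilated by the square of the radical. Section~\ref{sec:list} classifies these and so proves the main result (Theorem~\ref{thm:main}). Section~\ref{sec:resind}, which plays no part in that proof, applies it to restriction and induction. No result of \cite{BRS} is used.

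\section{Standard and projective modules} \label{sec:projectives}

Write $\beta=q+q^{-1}$, with $q\in\CC^\times$. If $q=\pm1$ or $q$ is not a root of unity, then both algebras are semisimple and the indecomposables are the standard modules \cite{RSA,BSA}. In all other cases, $q^2$ has finite order $\ell\ge2$, which we assume from now on.
\begin{center}
\emph{Throughout, $n\ge1$ and $\cA=\cA_n$ is one of $\tl{n}(\beta)$ and $\dtl{n}(\beta)$, with Jacobson radical $J$. \\ Modules are finite-dimensional left modules. The label $n$ is dropped when it does not vary.}
\end{center}

\subsection{Their known structure} \label{sub:known}

The standard modules $\sS_k$ are labelled by $\Lambda=\{0,1,\dots,n\}$ for $\dtl{n}$, and by the set $\Lambda$ of those $0\le k\le n$ with $k\equiv n \bmod 2$ for $\tl{n}$. Put $\Lambda_0=\Lambda\setminus\{0\}$ for $\tl{n}(0)$ and $\Lambda_0=\Lambda$ otherwise. Put also $E=\{-1,1\}$ for $\tl{n}$ and $E=\{-1,0,1\}$ for $\dtl{n}$.

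An integer is \emph{critical} if it is congruent to $-1$ modulo $\ell$. For non-critical $k$, let $k^-<k<k^+$ be its reflections through the two nearest critical integers, and set $k^0=k$ and $k^{j+1}=(k^j)^+$. The \emph{class} $[k]$ consists of the elements of $\Lambda$ reached from $k$ by repeated reflections, and its least element is denoted by $k_L$. A critical $k$ is alone in its class.

Reflecting diagrams defines an involutive antiautomorphism $\dagger$ of $\cA$. It is compatible with the inclusion $\cA_n\subset\cA_{n+1}$ that adds an identity strand. Restriction along this inclusion is denoted by $\downarrow$. The following facts are proved in \cite[Secs.~3, 4, 7 and 8]{RSA} and \cite[Secs.~3--5]{BSA}. In them, $\sS_k=0$ for $k\notin\Lambda$ and $\sI_k=0$ for $k\notin\Lambda_0$.

\begin{proposition} \label{prop:known}
\leavevmode
\begin{enumerate}
\item The heads $\sI_k=\hd\sS_k$, $k\in\Lambda_0$, are irreducible and represent each isomorphism class of irreducibles once. Each carries a non-degenerate bilinear form with $\langle ax,y\rangle=\langle x,a^\dagger y\rangle$. \label{it:irr}
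\item For critical $k\in\Lambda$, the projective cover $\sP_k$ of $\sI_k$ satisfies $\sP_k\simeq\sS_k\simeq\sI_k$. \label{it:crit}
\item For non-critical $k$, there are exact sequences \label{it:seq}
\begin{equation} \label{eq:seq}
0\lra\sI_{k^+}\lra\sS_k\lra\sI_k\lra0\quad(k\in\Lambda),\qquad
0\lra\sS_{k^-}\lra\sP_k\lra\sS_k\lra0\quad(k\in\Lambda_0).
\end{equation}
\item For $k\in\Lambda_{n+1}$, the module $\Res{\sS_{n+1,k}}$ has a filtration with factors $\sS_{n,k+\eps}$, one for each $\eps\in E$. \label{it:res}
\end{enumerate}
\end{proposition}

By \ref{it:crit} and \ref{it:seq}, all composition factors of $\sP_k$ have labels in $[k]$. Hence $\cA$ is a direct product of algebras, one for each class, and every module is the direct sum of the corresponding \emph{components}. The component of a critical class is always semisimple.

The \emph{dual} $\sM^\vee$ of a module $\sM$ is its vector space dual with the action $(af)(x)=f(a^\dagger x)$. Duality is an exact contravariant involution, so it exchanges heads with socles and projectives with injectives. It commutes with restriction and, by \ref{it:irr}, fixes each irreducible. In particular, the components of a self-dual module are self-dual.

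The two-dimensional algebra $\tl{2}(0)\simeq\CC[x]/(x^2)$ is excluded for the rest of this section. It will be treated directly in the proof of Theorem~\ref{thm:main}.

\subsection{Self-duality of the projectives} \label{sub:dual}

We first show that self-duality suffices to recognise a projective.

\begin{lemma} \label{lem:recognise}
Let $k\in\Lambda$ be non-critical with $k>k_L$. If $\sQ$ is self-dual and has a filtration with the two factors $\sS_{k^-}$ and $\sS_k$, then $\sQ\simeq\sP_k$.
\end{lemma}
\begin{proof}
The module $\hd\sQ\simeq\soc\sQ$ embeds both in $\hd\sS_{k^-}\oplus\hd\sS_k$ and in $\soc\sS_{k^-}\oplus\soc\sS_k$. If $k^-\in\Lambda_0$, then the first sum is $\sI_{k^-}\oplus\sI_k$ and the second does not contain $\sI_{k^-}$. Otherwise, $\cA=\tl{n}(0)$, $k=2$ and $n\ge4$; then the second sum is $\sI_k\oplus\sI_{k^+}$ and the first does not contain $\sI_{k^+}$. In both cases $\hd\sQ\simeq\sI_k$. Thus $\sQ$ is a quotient of $\sP_k$, and the two have the same dimension by \eqref{eq:seq}.
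\end{proof}

\begin{proposition} \label{prop:selfdual}
If $k\in\Lambda$ is non-critical with $k>k_L$, then $\sP_k$ is self-dual. It is therefore injective, with irreducible socle.
\end{proposition}
\begin{proof}
Write $k=c+j$ and $k^-=c-j$, where $c$ is critical and $0<j<\ell$. The module $\sS_{n+j,c}$ is irreducible, so its restriction to $\cA_n$ is self-dual. By Proposition~\ref{prop:known}\ref{it:res}, this restriction has a filtration with one factor $\sS_{n,c_j}$ for each walk $c=c_0,c_1,\dots,c_j$ with steps in $E$ and $c_t\in\Lambda_{n+j-t}$. These walks end between $k^-$ and $k$, and each of these two extremes is reached by exactly one walk. No other element of $[k]$ lies in this range. Lemma~\ref{lem:recognise} therefore applies to the component of class $[k]$, and shows that this self-dual module is $\sP_k$.
\end{proof}

\subsection{Their radicals} \label{sub:radical}

We can now set the projective injectives aside.

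\begin{proposition} \label{prop:radical}
\leavevmode
\begin{enumerate}
\item For non-critical $k\in\Lambda_0$, we have $J\sP_k/J^2\sP_k\simeq\sI_{k^-}\oplus\sI_{k^+}$. \label{it:layer}
\item If $\sM$ is indecomposable and $J^2\sM\ne0$, then $\sM\simeq\sP_k$ for some non-critical $k>k_L$. \label{it:reject}
\end{enumerate}
\end{proposition}
\begin{proof}
The modules $\sS_k$ and, if $k^-\in\Lambda_0$, $\sS_{k^-}^\vee$ have head $\sI_k$ and length at most $2$. They are thus quotients of $\sP_k/J^2\sP_k$, so $J\sP_k/J^2\sP_k$ contains $\sI_{k^-}\oplus\sI_{k^+}$. If $k=k_L$, then $J\sP_k$ has no other composition factor and $J^2\sP_k=0$. If $k>k_L$, then it has exactly one more, namely $\sI_k$. In this case, $J\sP_k$ has length at least $2$ and irreducible socle, so it is not semisimple. Hence $J^2\sP_k$ is non-zero, consists of that remaining factor and equals $\soc\sP_k$. This proves \ref{it:layer}.

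The module $\sM$ is a sum of images of morphisms $\sP_k\to\sM$. If $J^2\sM\ne0$, then one of them is non-zero on $J^2\sP_k$. This forces $k$ to be non-critical with $k>k_L$. The morphism is then non-zero on the irreducible socle of $\sP_k$, so it is an embedding. It splits because $\sP_k$ is injective, which proves \ref{it:reject}.
\end{proof}

\section{The list of indecomposable modules} \label{sec:list}

It remains to classify the modules with $J^2\sM=0$. We first prove the linear algebra required, then rewrite these modules as diagrams of vector spaces, and finally read off the list.

\subsection{Interlude: chains of linear maps} \label{sub:chains}

A \emph{chain} $V$ is a sequence $V_1,\dots,V_s$ of finite-dimensional vector spaces with one linear map between each pair of neighbours, pointing in either direction. A \emph{decomposition} $V=X\oplus Y$ is a family of splittings $V_i=X_i\oplus Y_i$ respected by all the maps.

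\begin{lemma} \label{lem:extend}
For any chain $V$ and subspace $U\subseteq V_s$, there is a decomposition $V=X\oplus Y$ with $X_s=U$.
\end{lemma}
\begin{proof}
We use induction on $s$, the case $s=1$ being clear. If the last map is $f\colon V_{s-1}\to V_s$, decompose $V_1,\dots,V_{s-1}$ with $X_{s-1}=f^{-1}(U)$. Then $f(Y_{s-1})\cap U=0$, so $U$ has a complement $Y_s$ containing $f(Y_{s-1})$. If the last map is $g\colon V_s\to V_{s-1}$, decompose with $X_{s-1}=g(U)$. Then $g^{-1}(Y_{s-1})+U=V_s$, so $U$ has a complement $Y_s$ contained in $g^{-1}(Y_{s-1})$.
\end{proof}

\begin{corollary} \label{cor:thin}
In an indecomposable chain, the non-zero spaces are consecutive and one-dimensional, and the maps between them are bijective.
\end{corollary}
\begin{proof}
A zero space lying between non-zero ones would split the chain, so we may assume that no $V_i$ is zero. For $i<s$, apply Lemma~\ref{lem:extend} to $V_1,\dots,V_i$. If the next map is $f\colon V_i\to V_{i+1}$, take $U=\ker f$. Then $X$, continued by zeros, is a proper direct summand of $V$, so it vanishes and $f$ is injective. If the next map is $g\colon V_{i+1}\to V_i$, take $U=\im g$. The same reasoning applies to $Y$, so $g$ is surjective. Therefore $\dim V_1\le\dots\le\dim V_s$. Finally, taking $U$ to be a line in $V_s$ shows that $\dim V_s=1$.
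\end{proof}

\subsection{The zigzag modules} \label{sub:zigzag}

Let $\cA\ne\tl{2}(0)$. Fix a non-critical class, let $k_1<\dots<k_s$ be its elements in $\Lambda_0$, and let $\bar\cA$ be the corresponding factor of $\cA/J^2$, with radical $\bar J$. Choose orthogonal idempotents $p_i\in\bar\cA$ with $\bar\cA p_i\simeq\sP_{k_i}/J^2\sP_{k_i}$, and let $p$ be their sum. Then $\sM\mapsto p\sM$ is the usual Morita equivalence from $\bar\cA$-modules to $p\bar\cA p$-modules, and the dimension of $V_i=p_i\sM$ is the multiplicity of $\sI_{k_i}$ in $\sM$.

By Proposition~\ref{prop:radical}\ref{it:layer}, the space $p_j\bar Jp_i$ is one-dimensional if $|i-j|=1$ and zero otherwise. So $p\bar\cA p$ has a basis consisting of the $p_i$ and one element of $\bar J$ for each ordered pair of neighbours. As $\bar J^2=0$, an $\bar\cA$-module amounts to a diagram
\begin{equation} \label{eq:double}
V_1\rightleftarrows V_2\rightleftarrows\dots\rightleftarrows V_s
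\qquad\text{in which every composite of two maps is zero.}
\end{equation}

Given $k$ and $k^l$ among the $k_i$, place $\CC$ at the positions of $k,k^1,\dots,k^l$ and $0$ elsewhere. Join the copies of $\CC$ by identity maps of alternating direction, and let all other maps be zero. The two possible patterns define the \emph{zigzag modules}
\begin{equation} \label{eq:zigzag}
\sB_k^l:\ \ \sI_k\lla\sI_{k^1}\lra\sI_{k^2}\lla\cdots\ \sI_{k^l},
\qquad\quad
\sT_k^l:\ \ \sI_k\lra\sI_{k^1}\lla\sI_{k^2}\lra\cdots\ \sI_{k^l},
\end{equation}
where each $\CC$ is shown as the composition factor that it represents. Their endomorphisms are scalars, so they are indecomposable. For $l>0$, the sources form the head and the sinks form the socle. For $l=0$, we have $\sB_k^0=\sT_k^0=\sI_k$, a notation that we also use for $\tl{2}(0)$.

\subsection{Completeness} \label{sub:complete}

\begin{theorem} \label{thm:main}
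The following modules are indecomposable, and every finite-dimensional indecomposable module over $\tl{n}$ or $\dtl{n}$ is isomorphic to exactly one of them:
\begin{enumerate}
\item $\sS_k$, with $k\in\Lambda$ critical; \label{it:one}
\item $\sP_k$, with $k\in\Lambda$ non-critical and $k>k_L$; \label{it:two}
\item $\sB_k^l$ with $l\ge0$ and $\sT_k^l$ with $l>0$, where $k\in\Lambda_0$ is non-critical and $k^l\in\Lambda$. \label{it:three}
\end{enumerate}
\end{theorem}
\begin{proof}
For $\tl{2}(0)\simeq\CC[x]/(x^2)$, the Jordan normal form gives two indecomposables, $\sI_2=\sB_2^0$ and $\sP_2$, as claimed. Suppose then that $\cA\ne\tl{2}(0)$, and let $\sM$ be indecomposable. It has a single component. If its class is critical, then $\sM$ appears in \ref{it:one}. If $J^2\sM\ne0$, then it appears in \ref{it:two}, by Proposition~\ref{prop:radical}\ref{it:reject}.

Otherwise, $\sM$ is given by a diagram \eqref{eq:double}. Let $R_i\subseteq V_i$ be the sum of the images of the maps arriving at $V_i$, and let $H_i$ be a complement. Every map vanishes on the $R_i$ and takes its values in them. The diagram is therefore the direct sum of
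\begin{equation}
(H_1,R_2,H_3,R_4,\dots)\qquad\text{and}\qquad(R_1,H_2,R_3,H_4,\dots),
\end{equation}
and so equals one of them. Dropping the zero maps that leave the $R_i$ turns it into an indecomposable chain whose maps alternate in direction. By Corollary~\ref{cor:thin}, after rescaling basis vectors, it is one of the diagrams \eqref{eq:zigzag}.

The modules in \ref{it:one} and \ref{it:two} are the projective covers of distinct irreducibles, so are indecomposable and pairwise non-isomorphic. None is a zigzag module, since each has a critical or a repeated composition factor. Finally, the composition factors of a zigzag module determine $k$ and $l$, and, for $l>0$, $\sI_k$ lies in the socle of $\sB_k^l$ but not in that of $\sT_k^l$.
\end{proof}

In particular, $\sT_k^l\simeq(\sB_k^l)^\vee$ and, if $k,k^+\in\Lambda_0$, $\sS_k\simeq\sT_k^1$. Let us also check that our modules are those of the same names in \cite{BRS}. There, $\sT_k^l$ is defined as the dual of $\sB_k^l$. The latter is built from $\sI_k$ and $\sS_k^\vee$-type pieces recursively, as a non-split extension of two shorter indecomposables. It has the composition factors $\sI_k,\dots,\sI_{k^l}$, each once, and has either $\sI_k$ as a submodule or $\sS_k^\vee$ as a quotient. Now, when a module has no repeated composition factor, any direct sum decomposition of it induces one of each submodule and quotient. A non-trivial decomposition would therefore split the extension. So the module is indecomposable, hence a zigzag module, and the given submodule or quotient selects the first pattern in \eqref{eq:zigzag}.

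\section{Their restriction and induction} \label{sec:resind}

Theorem~\ref{thm:main} identifies an indecomposable from its composition factors and its head. This makes it easy to follow the non-critical modules along the inclusions $\cA_n\subset\cA_{n+1}$, which was the second goal of \cite{BRS}. (The restrictions of the critical standard modules are in \cite{RSA,BSA}.) Below, $\sZ$ stands for either of the letters $\sB$ and $\sT$, with $\sZ=\sT$ when $l=0$.

\subsection{Restriction}

\begin{proposition} \label{prop:res}
Let $k\in\Lambda_{n+1,0}$ be non-critical.
\begin{enumerate}
\item If $k^l\in\Lambda_{n+1}$, then $\Res{\sZ_{n+1,k}^l}\simeq\bigoplus_{\eps\in E}\sN_\eps$, where \label{it:resZ}
\begin{equation}
\sN_\eps=
\begin{cases}
\sZ_{n,k+\eps}^l, & \text{if $k+\eps$ is non-critical,}\\
\bigoplus_{0\le 2j\le l}\sS_{n,k^{2j}-1}, & \text{if $\eps=-1$ and $k-1$ is critical,}\\
\bigoplus_{0\le 2j<l}\sS_{n,k^{2j}+1}, & \text{if $\eps=1$ and $k+1$ is critical.}
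\end{cases}
\end{equation}
In the first line, $l$ is replaced by $l-1$ if $(k+\eps)^l>n$, and $\sZ^{-1}$ means $0$.
\item If $k>k_L$, then $\Res{\sP_{n+1,k}}\simeq\bigoplus_{\eps\in E}\sQ_\eps$, where $\sQ_\eps=\sP_{n,k+\eps}$ if $k+\eps$ is non-critical and at most $n$, and $\sQ_\eps=\sS_{n,k^--\eps}\oplus\sS_{n,k+\eps}$ otherwise. \label{it:resP}
\end{enumerate}
\end{proposition}
\begin{proof}
Write $\ch\sM$ for the image of $\sM$ in the Grothendieck group. By \eqref{eq:seq} and Proposition~\ref{prop:known}\ref{it:res},
\begin{equation} \label{eq:alt}
\ch\sI_k=\sum_{m\ge0}(-1)^m\ch\sS_{k^m},\qquad\text{hence}\qquad
\ch\Res{\sI_{n+1,k}}=\sum_{\eps\in E}\sum_{m\ge0}(-1)^m\ch\sS_{n,k^m+(-1)^m\eps}.
\end{equation}
If $k+\eps$ is non-critical, then $k^m+(-1)^m\eps=(k+\eps)^m$ and the inner sum is $\ch\sI_{n,k+\eps}$. If $k+\eps$ is critical, then consecutive terms cancel in pairs, leaving $0$ for $\eps=1$ and $\ch\sS_{n,k-1}$ for $\eps=-1$. Applying this to $k,k^1,\dots,k^l$ shows that the two sides of \ref{it:resZ} have the same composition factors. This settles the critical components, which are semisimple.

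The non-critical $k+\eps$ lie in distinct classes. For each, restricting and taking the component of class $[k+\eps]$ is an exact functor that commutes with duality and sends $\sS_{n+1,k^m}$ to $\sS_{n,(k+\eps)^m}$. Any two consecutive factors of $\sZ_{n+1,k}^l$ form a subquotient isomorphic to some $\sS_{n+1,k^m}$ or its dual. Hence any two consecutive factors of its image form an indecomposable subquotient with the same orientation. As the image has no repeated factor, it is indecomposable (or zero), and Theorem~\ref{thm:main} identifies it with $\sN_\eps$.

For \ref{it:resP}, the restriction is filtered by the $\sS_{n,k^--\eps}$ and $\sS_{n,k+\eps}$, $\eps\in E$, and the critical factors split off. This covers $\tl{n+1}(0)$, where all these factors are critical. If $k+\eps$ is non-critical, then $k^--\eps=(k+\eps)^-$, and the component of class $[k+\eps]$ is filtered by these two standard modules alone. It is self-dual by Proposition~\ref{prop:selfdual}, so Lemma~\ref{lem:recognise} applies when $k+\eps\le n$. When $k+\eps>n$, only $\sS_{n,k^--\eps}$ is left.
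\end{proof}

\subsection{Induction}

The induced module $\Ind{\sM}=\cA_{n+1}\otimes_{\cA_n}\sM$ can be expressed as a restriction by means of the globalisation functor of \cite{Martin,CMPX}.

\begin{proposition} \label{prop:ind}
For all $k\in\Lambda_{n,0}$, we have $\Ind{\sP_{n,k}}\simeq\Res{\sP_{n+2,k}}$. If $k$ is non-critical and $k^l\in\Lambda_n$, then
\begin{equation}
\Ind{\sZ_{n,k}^l}\simeq
\begin{cases}
\Res{\sZ_{n+2,k}^{l+1}}, & \text{if $\sI_{n,k^l}$ lies in $\hd\sZ_{n,k}^l$ and $k^{l+1}\in\{n+1,n+2\}$,}\\
\Res{\sZ_{n+2,k}^{l}}, & \text{otherwise.}
\end{cases}
\end{equation}
\end{proposition}
\begin{proof}
Let $W$ be the span of the diagrams with $n+2$ points on the left and $n$ on the right, and put $G\sM=W\otimes_{\cA_n}\sM$. Moving the last left point to the right side identifies $W$ with $\cA_{n+1}$ as an $(\cA_{n+1},\cA_n)$-bimodule. Thus $\Ind{\sM}\simeq\Res{(G\sM)}$, and we have to identify the $\cA_{n+2}$-module $G\sM$.

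Let $x\in W$ consist of $n$ through strands and an arc joining the left points $n+1$ and $n+2$. Let $y$ be the mirror image of the similar element whose arc joins $n$ and $n+1$. (For $\dtl{n}$, each strand or arc means the sum of a string and a pair of vacancies.) Then $yx=1$, so $e=xy$ is idempotent. The maps $a\mapsto xay$, $w\mapsto wy$ and $v\mapsto xv$ identify $\cA_n$ with $e\cA_{n+2}e$, $W$ with $\cA_{n+2}e$ and $\sS_{n,k}$ with $e\sS_{n+2,k}$. The first formula of \eqref{eq:alt} then gives $e\sI_{n+2,k}\simeq\sI_{n,k}$, which also holds for critical $k$.

It follows that $eG\sM\simeq\sM$ and $\Hom(G\sM,\sN)\simeq\Hom(\sM,e\sN)$. Therefore $G$ preserves endomorphism algebras, projectivity, the labels in the head, and the multiplicities of the composition factors with labels at most $n$. In particular, $G\sP_{n,k}\simeq\sP_{n+2,k}$.

Likewise, $G\sZ_{n,k}^l$ is indecomposable and no factor of its head is repeated in it. By Theorem~\ref{thm:main}, it is a zigzag module. A new factor must have label $n+1$ or $n+2$ and must lie outside the head. It can thus only be $\sI_{n+2,k^{l+1}}$, and can only occur in the first case of the statement. In that case, $\sI_{n,k^l}\simeq e\sS_{n+2,k^l}$ is a quotient of $\sZ_{n,k}^l$. The adjoint morphism $G\sZ_{n,k}^l\to\sS_{n+2,k^l}$ has $\sI_{n+2,k^l}$ as a factor of its image, so it is surjective, and the new factor does occur. The head determines the letter $\sZ$.
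\end{proof}

As an example, for $\tl{4}(0)$ we obtain $\Ind{\sB_{4,2}^1}\simeq\Res{\sB_{6,2}^2}\simeq\sS_{5,1}\oplus\sS_{5,3}\oplus\sS_{5,5}$. Frobenius reciprocity confirms the last summand, because $\Res{\sS_{5,5}}\simeq\sI_{4,4}\simeq\hd\sB_{4,2}^1$. This summand is missing from the formula in the arXiv text of \cite[Sec.~4.3]{BRS} that we used, so the critical summands listed there should be replaced by those given here.

\end{document}
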